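\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\fW}{\mathfrak W}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

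\title[Curves with nef normal bundle]{Multiples of curves with nef normal bundle almost move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartshorne conjectured that some multiple of a curve with ample normal bundle moves. We prove an asymptotic form of this statement in every smooth complex projective variety: suitable $m$-sheeted covers of the curve move after attaching only $o(m)$ transverse branches. In threefolds, we construct surfaces along the curve whose self-intersection is one unit short of implying the conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Hartshorne~\cite[Conjecture III.4.4]{hart-as} conjectured that a high multiple of a smooth subvariety with ample normal bundle moves in a family which covers the ambient variety. Fulton and Lazarsfeld~\cite{fl} disproved this for a surface in a fourfold; see also~\cite{bps}. To our knowledge, the case of curves in projective varieties is undecided.

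The general results available for a curve $C\subset X$ concern its numerical class. If the normal bundle $N$ is nef, the class belongs to the closed movable cone, by Boucksom-Demailly-P\u{a}un-Peternell~\cite[Theorem 2.4]{bdpp}; Wu~\cite{wu} studies the converse. If $N$ is ample, the class is big, by Ottem~\cite{ottem} (cf.\ also~\cite{pet,lau}). These statements do not produce moving curves which degenerate onto $C$.

The usual way to get such curves is to attach branches---teeth---and to smooth the resulting comb, as in Koll\'ar-Miyaoka-Mori~\cite{kmm} and Graber-Harris-Starr~\cite{ghs}. It relies on the vanishing of an obstruction group. When $\chi(N)<0$, this vanishing requires at least $m\,|\chi(N)|$ teeth on a cover of degree $m$ (cf.~\ref{rk:chi}), while the conjecture asks for none. We show that the number of teeth per sheet can always be made arbitrarily small.

\begin{main}[cf.~\ref{thm:comb}, \ref{thm:three}]
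Let $C$ be a smooth irreducible curve, with normal bundle $N$, in a smooth complex projective variety $X$ of dimension $n\geqslant2$.
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] Suppose $N$ is nef. For infinitely many $m$, there are curves through the general point of $X$ which degenerate to a smooth irreducible $m$-sheeted cover of $C$, together with a residual curve attached to it at only $O(m^{1-1/n})$ nodes, transversally to $C$. The general normal direction to $C$ occurs in these degenerations, and this property characterizes nefness.
\item[\rm(ii)] Suppose $n=3$ and $N$ is ample. Then there is a smooth projective surface $S$, a morphism $S\to X$, and a smooth curve $\Gamma\subset S$ covering $C$, with $\Gamma^2=-1$, such that the derivative in the direction normal to $\Gamma$ is not tangent to $C$ at the general point. There is a formal surface with the same property and $\Gamma^2=0$.
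\end{enumerate}
\end{main}

We do not prove the conjecture itself. In (i) we bound the number of nodes, not the degree of the residual curve. In (ii), a projective surface with $\Gamma^2=0$ would be enough to move a multiple of $C$ (cf.~\ref{prop:gap}), but we reach this value only formally.

Formal neighbourhoods with positive normal bundle carry few functions~\cite{hart-cdav}. Those with negative normal bundle carry many, and they can be algebraized, by ideas of Grauert~\cite{grauert} and Artin~\cite{artin1,artin2}. In both parts of the theorem, we use the positivity of $N$ to pay for blow-ups which bring us just to the negative side. The last section contains examples, which show that neither the covers nor, in the nef case, the teeth can be omitted.

\section{Background material}

\begin{notation}\label{not}
We work over $\CC$. Throughout, $X$ is a smooth irreducible projective variety of dimension $n\geqslant2$, with a very ample line bundle $\cO_X(1)$, and $C\subset X$ is a smooth irreducible curve of genus $g$ and degree $\delta$. Its normal bundle $N$ has rank $c:=n-1$.

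For a vector bundle $F$, we denote by $\PP(F)$ the bundle of \emph{lines} in $F$; the sections of $\cO_{\PP(F)}(i)$ are those of $\Sym^iF^\vee$. A \emph{smooth formal scheme along} a smooth irreducible projective curve $\Gamma$ is a formal scheme $\fW$ with reduced subscheme $\Gamma$, locally isomorphic to the completion of $\Gamma\times\bA^{w-1}$ along $\Gamma\times\{0\}$; its dimension is $w$. If $\cJ$ is the ideal of $\Gamma$, the \emph{$a$-th neighbourhood} of $\Gamma$ is defined by $\cJ^{a+1}$.

We use the following facts about a vector bundle $F$ on a smooth projective curve of genus $\gamma$ (cf.~\cite[Section 6.4]{laz}).
\begin{itemize}[leftmargin=5ex]
\item $F$ is nef (resp.\ ample) if and only if its smallest Harder-Narasimhan slope $\mu_{\min}(F)$ is non-negative (resp.\ positive).
\item Semistability is preserved by symmetric powers and by pull-back under finite covers.
\item If $F$ is semistable of slope at least $2\gamma$, then $H^1(F)=0$ and $F$ is globally generated.
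\end{itemize}
\end{notation}

\subsection{Surfaces along a curve}

\begin{definition}\label{def:comb}
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] A \emph{surface along $C$} is a triple $(S,\Gamma,f)$. Here $\Gamma$ is a smooth irreducible projective curve, $S$ is either a smooth irreducible projective surface containing $\Gamma$ or a smooth formal surface along $\Gamma$, and $f:S\to X$ is a morphism which maps $\Gamma$ onto $C$. We require that the normal derivative
$$\nu_f:N_{\Gamma/S}\to (f|_\Gamma)^*N$$
is not identically zero. The \emph{degree} of the triple is $m:=\deg(\Gamma\to C)$, and its \emph{self-intersection} is $\Gamma^2:=\deg N_{\Gamma/S}$. Its \emph{directions} are the points of $\PP(N)$ given by the images of $\nu_f$, at the points where $\nu_f$ does not vanish.
\item[\rm(ii)] A \emph{smoothed comb with $r$ teeth} is a projective surface along $C$, together with a surjective morphism $\pi:S\to T$ onto a smooth curve, with connected fibres, one of which has the form
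$$\pi^*(o)=\Gamma+R.$$
We require that the effective divisor $R$ does not contain $\Gamma$, that the scheme $R\cap\Gamma$ consists of $r$ reduced points, and that $\nu_f$ vanishes at none of them.
\end{enumerate}
\end{definition}

In (ii), the images of the smooth fibres of $\pi$ degenerate to the cycle $mC+f_*R$, and $\Gamma^2=-r$. The last requirement says that the $r$ branches of $R$ which meet $\Gamma$ are immersed in $X$, transversally to $C$. If $r=0$, then $R=0$ and $mC$ moves.

\begin{lemma}\label{lm:slope}
The directions of all the surfaces along $C$ with $\Gamma^2>m\cdot\mu_{\min}(N)$ lie in a fixed proper closed subset of $\PP(N)$.
\end{lemma}

\begin{proof}
Let $N\to Q$ be the semistable quotient of slope $\mu_{\min}(N)$, and $F$ its kernel. The pull-back of $Q$ to $\Gamma$ is semistable, of slope less than $\deg N_{\Gamma/S}$. Hence $\nu_f$ takes values in the pull-back of $F$, and the directions lie in $\PP(F)$.
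\end{proof}

\subsection{Modifying the normal bundle}
We need two standard constructions.

\begin{lemma}\label{lm:elm}
Let $p\in C$ and let $U\subsetneq N_p$ be a linear subspace. There is a smooth projective variety $X'$ and a birational morphism $X'\to X$, which is an isomorphism near $C\setminus\{p\}$, such that the strict transform of $C$ has normal bundle
$$N'=\Ker(N\to N_p/U).$$
The inclusion $N'\subset N$ is induced by the differential of $X'\to X$.
\end{lemma}

\begin{proof}
Let $a=\dim U$, and lift $U$ to an $a$-dimensional subspace of $T_pX$. Let $Z$ be a general complete intersection of $n-a\geqslant2$ hypersurfaces of large degree through $p$, with this tangent space. Then $Z$ is smooth and $Z\cap C=\{p\}$. We take for $X'$ the blow-up along $Z$.

Since $T_pZ\cap T_pC=0$, there are analytic coordinates $(u,z_1,\dots,z_c)$ at $p$ such that $C=\{z=0\}$ and $Z=\{u=z_{a+1}=\dots=z_c=0\}$. The strict transform of $C$ has the equations $z_1,\dots,z_a,z_{a+1}/u,\dots,z_c/u$. Thus its normal bundle is generated by $\partial/\partial z_j$, for $j\leqslant a$, and $u\,\partial/\partial z_j$, for $j>a$.
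\end{proof}

\begin{lemma}\label{lm:cover}
For each $k\geqslant1$, there is a smooth projective variety $X_1$ and a generically finite morphism $X_1\to X$, such that the preimage $C_1$ of $C$ is smooth and irreducible, $\rho:C_1\to C$ has degree $k$, and $N_{C_1/X_1}=\rho^*N$. The genus $\gamma$ of $C_1$ satisfies $2\gamma+1\leqslant2k(g+\delta)$.
\end{lemma}

\begin{proof}
Take $s_0,s_1\in H^0(\cO_X(1))$ whose divisors meet $C$ transversally, in disjoint sets, and put $h=s_1/s_0$. At each point of $C$, either $h$ is a unit, or one of $h^{\pm1}$ is regular and restricts to a local parameter on $C$. Hence the normalization of $X$ in $\CC(X)(h^{1/k})$ is smooth and flat over a neighbourhood of $C$. The preimage of $C$ is smooth, and it is irreducible because it is totally ramified over $2\delta$ points. Let $X_1$ be a resolution which does not change the smooth locus. The bound follows from $2\gamma-2=k(2g-2)+2\delta(k-1)$.
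\end{proof}

\subsection{Algebraization}
Let $B:=\CC[[x_1,\dots,x_w]]$, with maximal ideal $(x)$.

\begin{theorem}\label{thm:GA}
{\rm(i) (cf.~\cite[5.4.1, 5.4.5]{ega})} Let $\fW$ be an adic, proper formal scheme over $\Spf B$, carrying a line bundle which is ample on the closed fibre. Then $\fW$ is the completion of a projective $B$-scheme $W$. Every morphism from $\fW$ to a projective variety is induced by a morphism from $W$.

{\rm(ii) (cf.~\cite[Theorem 1.10]{artin1})} Consider a solution in $B$ of a finite system of polynomial equations with complex coefficients, and an integer $a$. Then the system has a solution, congruent to the given one modulo $(x)^{a+1}$, by regular functions on an \'etale neighbourhood of $0\in\bA^w$.
\end{theorem}

The next statement belongs to the circle of ideas of~\cite{grauert,artin2}. We include a direct proof of the form we need.

\begin{proposition}\label{prop:alg}
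Let $\fW$ be a smooth formal scheme of dimension $w\geqslant2$ along $\Gamma$, with ample conormal bundle. Let $\varphi:\fW\to Y$ be a morphism to a smooth projective variety, and $a\geqslant1$. Then there is a smooth irreducible quasi-projective variety $V\supset\Gamma$ of dimension $w$, a morphism $f:V\to Y$, and an isomorphism between the $a$-th neighbourhoods of $\Gamma$ in $V$ and in $\fW$, under which $f$ and $\varphi$ agree.
\end{proposition}

\begin{proof}
Let $\cJ$ be the ideal of $\Gamma$. Choose $j\geqslant1$ such that $\cJ^l/\cJ^{l+1}=\Sym^l(\cJ/\cJ^2)$ is globally generated, with vanishing $H^1$, for all $l\geqslant j$. Then the sections of $\cJ^j/\cJ^{j+1}$ lift, order by order, to $H^0(\fW,\cJ^j)$. The projectivized normal bundle has dimension $w-1$, so $w$ general sections have no common zero on it. Their lifts $x_1,\dots,x_w$ generate an ideal which contains a power of $\cJ$, by Nakayama's lemma. They define an adic, proper morphism $\fW\to\Spf B$.

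An ample line bundle on $\Gamma$ extends to $\fW$, since $H^2$ of coherent sheaves vanishes on a curve. By~\ref{thm:GA}(i), $\fW$ is the completion of a closed subscheme $W\subset P\times\Spec B$, where $P=Y\times\PP^q$, and $\varphi$ is induced by the projection to $Y$. At the closed points of $\Gamma$, the schemes $W$ and $P\times\Spec B$ are regular. So there $W$ is defined by $e:=\dim P$ equations.

Let $A$ be a homogeneous coordinate ring of $P$, and $F_1,\dots,F_s\in A\otimes B$ homogeneous equations of $W$. For each $y\in\Gamma$, there is a set $I$ of $e$ indices, and there are homogeneous elements $G,H_{li}\in A\otimes B$ with $G(y)\neq0$, such that
\begin{equation}\label{eq:lci}
G\cdot F_l=\sum_{i\in I}H_{li}\cdot F_i,\qquad l=1,\dots,s.
\end{equation}
Finitely many of the sets $\{G\neq0\}$ cover $\Gamma$. The corresponding identities~\eqref{eq:lci} form a finite polynomial system in the coefficients of the elements $F_l,G,H_{li}$. We apply~\ref{thm:GA}(ii) to it. The new elements $F_l$ define a subscheme $W'\subset P\times U$, with $U$ an affine \'etale neighbourhood of $0\in\bA^w$, which coincides with $W$ modulo $(x)^{a+1}$. In particular, $W'$ contains $\Gamma$, with the same $a$-th neighbourhood.

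Let $y\in\Gamma$. The identities~\eqref{eq:lci} are preserved, so $W'$ is defined by $e$ equations near $y$, and $\dim_yW'\geqslant w$. Since $a\geqslant1$, the Zariski tangent space of $W'$ at $y$ has dimension $w$. Hence $W'$ is smooth along $\Gamma$, of dimension $w$. We take for $V$ the component of its smooth locus which contains $\Gamma$.
\end{proof}

\section{Moving the multiples of a curve}

\subsection{Combs with few teeth}
First we replace a nef normal bundle by one which is negative, but only by an amount independent of the degree of the cover.

\begin{lemma}\label{lm:neg}
Suppose $N$ is nef, and let $k$ be a positive multiple of $c!$. There is a smooth projective variety $X_2$, a generically finite morphism $X_2\to X$, and a smooth irreducible curve $C_2\subset X_2$ of genus $\gamma$, with the following properties:
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] $C_2$ is mapped onto $C$ by a morphism $\rho$ of degree $k$, and $2\gamma+1\leqslant2k(g+\delta)$;
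\item[\rm(ii)] the normal bundle $\cN$ of $C_2$ is semistable, of slope $-1$;
\item[\rm(iii)] the differential $\cN\to\rho^*N$ is an isomorphism outside one point $p\in C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $C_1\subset X_1$ as in~\ref{lm:cover}, and fix $p\in C_1$. The Harder-Narasimhan filtration $0=F_0\subset F_1\subset\dots\subset F_l$ of $\rho^*N$ is the pull-back of that of $N$. Since $c!$ divides $k$, its slopes $\mu_1>\dots>\mu_l\geqslant0$ are integers. Put $\mu_{l+1}:=-1$.

Apply~\ref{lm:elm} with $U$ a complement of $(F_j)_p$. The new normal bundle is an extension of $F_l/F_j$ by $F_j(-p)$. Thus, for the induced filtration, the first $j$ graded pieces are twisted by $\cO(-p)$ and the others are unchanged. We perform this operation $\mu_j-\mu_{j+1}$ times, for each $j=1,\dots,l$. In the end, the $j$-th graded piece is twisted by $\cO(-(\mu_j+1)p)$. All the graded pieces are then semistable of slope $-1$, hence so is the normal bundle.
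\end{proof}

\begin{theorem}\label{thm:comb}
Let the situation be as in~\ref{not}. The following statements are equivalent:
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] $N$ is nef.
\item[\rm(ii)] For every positive multiple $k$ of $c!$, there is an integer $m$, with $k\leqslant m\leqslant(2g+2\delta)^ck^n$, such that the smoothed combs of degree $m$ with $r=cm/k$ teeth satisfy:
\begin{enumerate}
\item[\rm(a)] their images $f(S)$ cover a dense open subset of $X$;
\item[\rm(b)] their directions cover a dense open subset of $\PP(N)$.
\end{enumerate}
\item[\rm(iii)] For every $\varepsilon>0$, the directions of the surfaces along $C$ with $\Gamma^2\geqslant-\varepsilon m$ are Zariski dense in $\PP(N)$.
\end{enumerate}
In {\rm(ii)}, one has $\;r\leqslant2c(g+\delta)\cdot m^{1-1/n}$.
\end{theorem}

\begin{proof}
The last inequality follows from $k\geqslant m^{1/n}/(2g+2\delta)$. The implication (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) follows from~\ref{lm:slope}. We prove (i)$\Rightarrow$(ii).

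Let $C_2\subset X_2$, $\cN$ and $p$ be as in~\ref{lm:neg}, and put $i:=2\gamma+1$. For $j\geqslant i$, the bundle $\Sym^j\cN^\vee$ is semistable of slope $j$, so it is globally generated and its $H^1$ vanishes.

\smallskip\noindent\emph{Step 1: the cover.}
Let $E:=\PP(\cN\oplus\cO)$, of dimension $c+1$. Denote by $t\in H^0(\cO_E(1))$ the equation of the divisor $\PP(\cN)$, whose complement is the total space of $\cN$. The space
$$H^0(C_2,\Sym^i\cN^\vee)\oplus\CC\cdot t^i\;\subset\;H^0(\cO_E(i))$$
has no base points. The top self-intersection of $\cO(1)$ equals $\deg\cN^\vee=c$, on both $E$ and $\PP(\cN)$; in particular, this linear system defines a generically finite morphism. Fix general sections $\bar g_1,\dots,\bar g_c$ of $\Sym^i\cN^\vee$. Bertini's theorems show that, for general $\lambda\in\CC^c$, the scheme
$$\Gamma_\lambda:=\{\bar g_1-\lambda_1t^i=\dots=\bar g_c-\lambda_ct^i=0\}\subset E$$
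is a smooth irreducible curve. It has degree $i^c$ over $C_2$, and it meets $\PP(\cN)$ in $c\cdot i^c$ reduced points. None of these points lies over $p$, because $\dim\PP(\cN_p)=c-1$. We set
$$m:=k\cdot i^c,\qquad r:=c\cdot i^c.$$
The bounds on $m$ follow from~\ref{lm:neg}(i).

\smallskip\noindent\emph{Step 2: algebraic equations.}
By the vanishing of $H^1$, the sections $\bar g_j$ are the initial forms of functions $\hat g_j$ on the completion $\fW$ of $X_2$ along $C_2$. We apply~\ref{prop:alg}, with $a=i$, to the morphism $\fW\to X_2\times\PP^c$ given by the inclusion and by $[1:\hat g_1:\dots:\hat g_c]$. After shrinking the resulting variety $V$ around $C_2$, we obtain:
\begin{itemize}[leftmargin=5ex]
\item an \'etale morphism $V\to X_2$, which is the identity on $C_2$;
\item regular functions $g_1,\dots,g_c$ on $V$, vanishing to order $i$ along $C_2$, with initial forms $\bar g_j$.
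\end{itemize}

\smallskip\noindent\emph{Step 3: the surface.}
Let $\cV$ be the blow-up of $V\times\bA^1$ along $C_2\times\{0\}$, where the coordinate on $\bA^1$ is again denoted by $t$. The exceptional divisor is $E$. The divisor of the function $t$ is $E+\tilde V$, where $\tilde V$ is the strict transform of $V\times\{0\}$, and $E\cap\tilde V=\PP(\cN)$.

The functions $g_j-\lambda_jt^i$ define sections of $\cO_\cV(-iE)$; let $\Sigma_\lambda$ be their zero scheme. Then $\Sigma_\lambda\cap E=\Gamma_\lambda$ as schemes. Since $\Gamma_\lambda$ is smooth of codimension $c$ in $E$, the scheme $\Sigma_\lambda$ is a smooth surface along $\Gamma_\lambda$. Let $S$ be a smooth projective model of the component containing $\Gamma_\lambda$, isomorphic to it near $\Gamma_\lambda$, on which both $t$ and the map $f$ to $X$ are morphisms.

Let $\pi:S\to T$ be the Stein factorization of $t:S\to\PP^1$. As $t$ vanishes simply along $\Gamma_\lambda$, it is a local parameter at the point $o:=\pi(\Gamma_\lambda)$. Therefore $\pi^*(o)=\Gamma_\lambda+R$, where $R$ is cut out by $\tilde V$ near $\Gamma_\lambda$. Thus $R\cap\Gamma_\lambda=\PP(\cN)\cap\Gamma_\lambda$ consists of $r$ reduced points. The normal derivative of $f$ is the composition
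\begin{equation}\label{eq:nu}
N_{\Gamma_\lambda/S}=\cO_E(-1)\;\longrightarrow\;\cN\oplus\cO\;\longrightarrow\;\cN\;\longrightarrow\;\rho^*N,
\end{equation}
all the bundles being pulled back to $\Gamma_\lambda$. It is non-zero at the points of $\PP(\cN)$ which are not over $p$. Hence $(S,\Gamma_\lambda,f)$ is a smoothed comb of degree $m$, with $r$ teeth.

\smallskip\noindent\emph{Step 4: the covering properties.}
On $\cD:=\cV\setminus\tilde V$, we have the morphism
$$G:=(g_1/t^i,\dots,g_c/t^i):\cD\to\bA^c,$$
whose fibre over $\lambda$ is $\Sigma_\lambda\cap\cD$. Its restriction to the divisor $E\cap\cD=\cN$ is dominant, with general fibre $\Gamma_\lambda\cap\cN$. So a general vector $v\in\cN$ lies on $\Gamma_\lambda$, with $\lambda=G(v)$ general. By~\eqref{eq:nu}, its image in $N$ spans a direction of the comb. This proves (b).

Since the general $\Gamma_\lambda$ is irreducible, the field $K:=\CC(\bA^c)$ is algebraically closed in $\CC(E)$. The valuation of $\CC(\cD)$ defined by $E$ is trivial on $K$, hence on the algebraic closure of $K$ in $\CC(\cD)$. This closure embeds in the residue field $\CC(E)$, so it equals $K$. Consequently the general fibre of $G$ is irreducible, and its image in $X$ is contained in $f(S)$. As $\cD\to X$ is dominant, (a) follows.
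\end{proof}

Note that the general fibres of these combs belong to a single algebraic family which covers $X$: they are models of components of general fibres of $(g_1,\dots,g_c):V\to\bA^c$.

\subsection{Threefolds}
For $n=3$, the previous theorem gives surfaces with $-\Gamma^2=O(m^{2/3})$. If $N$ is ample, one can do much better. The reason is that the covers of $C$ lying on the ruled surface $\PP(N)$ have genus quadratic in their degree, which is enough to make all the obstructions to a formal surface vanish. We begin with the usual order-by-order extension argument (cf.~\cite{griff}).

\begin{lemma}\label{lm:formal}
Let $\Gamma$ be a smooth irreducible projective curve in a smooth threefold $Y$, whose normal bundle is an extension of line bundles
$$0\to L\to N_{\Gamma/Y}\to M\to0.$$
Suppose that $H^1(\Gamma,L\otimes M^{-i})=0$ for all $i\geqslant1$. Then the completion of $Y$ along $\Gamma$ contains a smooth formal surface $\fW$ along $\Gamma$, such that $N_{\Gamma/\fW}\to M$ is an isomorphism.
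\end{lemma}

\begin{proof}
The case $i=1$ splits the sequence. The sub-bundle $M\subset N_{\Gamma/Y}$ defines a subscheme $W_1\subset Y$, with local ideal $(v,z^2)$, for suitable local generators $v,z$ of the ideal of $\Gamma$.

Assume that we have a subscheme $W_i\supset W_1$ whose ideal has locally the form $(v,z^{i+1})$. Its local extensions of the same kind, to the next order, have the ideals $(v-\phi z^{i+1},z^{i+2})$, with $\phi\in\cO_\Gamma$. They form a torsor under $\mathcal{H}om(L^{-1},M^{-i-1})=L\otimes M^{-i-1}$. By assumption, this torsor has a global section $W_{i+1}$. We take $\fW:=\varinjlim W_i$.
\end{proof}

From now on $n=3$. Let $X'$ be the blow-up of $X$ along $C$, and $q:E=\PP(N)\to C$ the exceptional surface. Its normal bundle is $M_0:=\cO_E(-1)\subset q^*N$.

\begin{lemma}\label{lm:count}
Suppose $N$ is ample. There is a very ample divisor $D$ on $E$ such that, for $k\gg0$, every smooth curve $\Gamma\in|kD|$ satisfies $\eta:=M_0\cdot\Gamma>0$ and
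\begin{equation}\label{eq:count}
h^0\big(\Gamma,(K_E\otimes M_0^{\,i})|_\Gamma\big)\leqslant i\eta,\qquad\forall\,i\geqslant1.
\end{equation}
\end{lemma}

\begin{proof}
Since $N^\vee\otimes\det N\cong N$ is ample, so is $D_0:=\cO_E(1)\otimes q^*\det N$. We have $M_0\cdot D_0=0$, and $M_0\cdot F=-1$ for a fibre $F$ of $q$. For small rational $\varepsilon>0$, the class $D_0-\varepsilon F$ is ample, and $M_0$ is positive on it. Let $D$ be a very ample multiple. Then $\eta=k(M_0\cdot D)\geqslant k$.

Put $\kappa:=K_E\cdot D$ and $A_i:=(K_E\otimes M_0^{\,i})|_\Gamma$, so that $\deg A_i=k\kappa+i\eta$. The genus of $\Gamma$ is $1+(k^2D^2+k\kappa)/2$. We distinguish three cases.

\smallskip\noindent(1) Let $1\leqslant i<|\kappa|+2$. The bundle $K_E\otimes M_0^{\,i}$ has no sections on $E$, being negative on the fibres. Moreover, $H^1(E,K_E\otimes M_0^{\,i}(-\Gamma))$ is dual to $H^1(E,M_0^{-i}(kD))$, which vanishes for $k\gg0$, simultaneously for these finitely many $i$. Hence $h^0(A_i)=0$.

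\smallskip\noindent(2) Suppose $h^1(A_i)=0$. The Riemann-Roch formula gives
$$h^0(A_i)=i\eta-(k^2D^2-k\kappa)/2,$$
which is at most $i\eta$ as soon as $kD^2\geqslant\kappa$.

\smallskip\noindent(3) Let $i\geqslant|\kappa|+2$, and suppose that $h^0(A_i)$ and $h^1(A_i)$ are both non-zero. We have $i\eta\geqslant k\kappa+2$, so Clifford's theorem gives $h^0(A_i)\leqslant1+(k\kappa+i\eta)/2\leqslant i\eta$.
\end{proof}

\begin{theorem}\label{thm:three}
Suppose $\dim X=3$ and $N$ is ample. Let $\ell\in\PP(N)$ be any point. Then $\ell$ is a direction of:
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] a formal surface along $C$, with $\Gamma^2=0$;
\item[\rm(ii)] a projective surface along $C$, with $\Gamma^2=-1$.
\end{enumerate}
In both cases the degree can be taken arbitrarily large. The images of the surfaces in {\rm(ii)} have Zariski dense union in $X$.
\end{theorem}

\begin{proof}
Take a smooth irreducible curve $\Gamma\in|kD|$ through $\ell$, as in~\ref{lm:count}; its degree over $C$ is $k(D\cdot F)$. Put $L:=\cO_E(\Gamma)|_\Gamma$. The normal bundle of $\Gamma$ in $X'$ is an extension
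$$0\to L\to N_{\Gamma/X'}\to M_0|_\Gamma\to0.$$
Let $s:=\eta$ for (i), and $s:=\eta+1$ for (ii). Choose very general points $y_1,\dots,y_s\in\Gamma$, and apply~\ref{lm:elm} at each of them, with $U=L_{y_j}$. We get a smooth projective threefold $Y\to X'$ containing $\Gamma$, with
$$0\to L\to N_{\Gamma/Y}\to M\to0,\qquad M:=M_0|_\Gamma(-y_1-\dots-y_s).$$

We claim that $H^1(L\otimes M^{-i})=0$ for all $i\geqslant1$. By adjunction and Serre duality, this group is dual to
$$H^0\big(\Gamma,A_i(-iy_1-\dots-iy_s)\big),\qquad A_i=(K_E\otimes M_0^{\,i})|_\Gamma.$$
In characteristic zero, the Wronskian of an $h$-dimensional space of sections is non-zero, so the vanishing orders at a general point are $0,1,\dots,h-1$. Thus vanishing to order $i$ at a general point lowers the dimension by $\min\{i,h\}$. We do this $s$ times; by~\eqref{eq:count}, $h^0(A_i)\leqslant is$, so no section remains. For each $i$ this holds on a dense open set of $s$-tuples, and the claim follows.

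Lemma~\ref{lm:formal} yields a formal surface $\fW$ along $\Gamma$, with normal bundle $M$. The normal derivative of $\fW\to Y\to X$ is the inclusion $M\subset M_0|_\Gamma\subset q^*N|_\Gamma$. It vanishes only at the points $y_j$, so $\ell$ is a direction. As $\deg M=\eta-s$, we obtain (i).

For $s=\eta+1$, the conormal bundle $M^{-1}$ is ample. Proposition~\ref{prop:alg}, with $a=1$, gives a smooth quasi-projective surface containing $\Gamma$, with a morphism to $X$, having the same normal bundle and normal derivative. We compactify it and resolve the indeterminacies, away from $\Gamma$. This proves (ii).

Finally, if all these surfaces were mapped into a divisor of $X$, then all their directions would lie in its projectivized normal cone along $C$ or in finitely many fibres of $q$. This is impossible, since $\ell$ is arbitrary.
\end{proof}

\subsection{What is missing for the conjecture}
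A projective surface with $\Gamma^2>0$ moves a multiple of $C$. A curve with $\Gamma^2=0$ need not move, but one more blow-up takes care of this.

\begin{proposition}\label{prop:gap}
Let $\tilde X$ be the blow-up of $X$ at a point of $C$, and $\tilde C$ the strict transform. Suppose that $(S,\Gamma,f)$ is a projective surface along $\tilde C\subset\tilde X$, with $\Gamma^2\geqslant0$. Then a multiple of $C$ moves in a family of cycles which sweeps out the image of $S$ in $X$.
\end{proposition}

\begin{proof}
The preimage in $S$ of the exceptional divisor is a curve which meets $\Gamma$ and does not contain it. Let $\Theta$ be one of its components which meets $\Gamma$. For $a\gg0$, the divisor $\Delta:=a\Gamma+\Theta$ has positive degree on both $\Gamma$ and $\Theta$. Thus $\Delta^2>0$ and $\cO_S(\Delta)$ is ample on its base locus. By the theorem of Zariski and Fujita~\cite{fujita}, a line bundle with the latter property is semi-ample. The push-forward of $\Delta$ to $X$ is $am\cdot C$, because $\Theta$ is contracted.
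\end{proof}

If $N$ is ample, we can arrange by~\ref{lm:cover} that $\mu_{\min}(N)>1$, and then $\tilde C$ still has ample normal bundle. So, if~\ref{thm:three}(ii) held with $0$ in place of $-1$, then in every threefold the multiples of a curve with ample normal bundle would move, and sweep out a Zariski dense subset. Our method does not give this: Proposition~\ref{prop:alg} needs non-constant formal functions, and the surfaces in~\ref{thm:three}(i) have none when $M$ is not a torsion line bundle.

\section{Examples}

\subsection{Curves to which the results apply}
No hypothesis on the deformations of $C$ was used above; the curve may be rigid.

\begin{corollary}
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] If the tangent bundle of $X$ is nef, then~\ref{thm:comb}{\rm(ii)} holds for every smooth irreducible curve in $X$.
\item[\rm(ii)] Let $X$ be a threefold, and suppose $N$ is semistable. If $K_X\cdot C\leqslant2g-2$, then~\ref{thm:comb}{\rm(ii)} holds. If the inequality is strict, e.g.\ if $K_X$ is trivial and $g\geqslant2$, then~\ref{thm:three} applies too.
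\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $N$ is a quotient of a nef bundle. In (ii), $2\mu_{\min}(N)=\deg N=2g-2-K_X\cdot C$.
\end{proof}

\begin{remark}\label{rk:chi}
Attaching $r$ transverse teeth to a cover $\Gamma\to C$ of degree $m$ enlarges the pull-back of $N$ by $r$ elementary transformations (cf.~\cite{ghs}). By the Hurwitz formula, the resulting bundle has Euler characteristic at most $m\chi(N)+r$. Hence its $H^1$ can vanish only if $r\geqslant-m\chi(N)$. When $\chi(N)<0$, this fails for the combs of~\ref{thm:comb} with $k$ large: they are smoothable although this group has dimension at least a fixed positive multiple of $m$.
\end{remark}

\subsection{Teeth and covers are necessary}

\begin{example}
Let $X$ be the blow-up of $\PP^2$ at nine very general points of a smooth cubic, and $C$ the strict transform of the cubic. Then $N$ has degree zero and is not torsion. A smoothed comb without teeth would give a non-zero section of the pull-back of $N$ to a finite cover, which is impossible. So one cannot have $r=0$ in~\ref{thm:comb}.
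\end{example}

\begin{example}
Let $N$ be a general stable bundle of rank two and degree one on a curve $C$ of genus $g\geqslant5$; it is ample. It is the normal bundle of the zero section in $X=\PP(N\oplus\cO_C)$. The line sub-bundles of $N$ have degree at most $(2-g)/2$ (cf.~\cite{ln}). Hence a surface along $C$ of degree one has $\Gamma^2\leqslant(2-g)/2<-1$, and~\ref{thm:three} fails unless one passes to a cover of $C$.
\end{example}

\begin{thebibliography}{99}

\bibitem{artin1} M.~Artin, \textit{Algebraic approximation of structures over complete local rings}. Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{artin2} M.~Artin, \textit{Algebraization of formal moduli II. Existence of modifications}. Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem{bps} D.~Barlet, Th.~Peternell, M.~Schneider, \textit{On two conjectures of Hartshorne's}. Math. Ann. \textbf{286} (1990), 13--25.

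\bibitem{bdpp} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, Th.~Peternell, \textit{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}. J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{fujita} T.~Fujita, \textit{Semipositive line bundles}. J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{30} (1983), 353--378.

\bibitem{fl} W.~Fulton, R.~Lazarsfeld, \textit{Positivity and excess intersection}. In: Enumerative Geometry and Classical Algebraic Geometry, Progr. Math. 24, Birkh\"auser, 1982, 97--105.

\bibitem{ghs} T.~Graber, J.~Harris, J.~Starr, \textit{Families of rationally connected varieties}. J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{grauert} H.~Grauert, \textit{\"Uber Modifikationen und exzeptionelle analytische Mengen}. Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{griff} Ph.~Griffiths, \textit{The extension problem in complex analysis II. Embeddings with positive normal bundle}. Amer. J. Math. \textbf{88} (1966), 366--446.

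\bibitem{ega} A.~Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}. Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{hart-cdav} R.~Hartshorne, \textit{Cohomological dimension of algebraic varieties}. Ann. of Math. \textbf{88} (1968), 403--450.

\bibitem{hart-as} R.~Hartshorne, \textit{Ample Subvarieties of Algebraic Varieties}. Lecture Notes in Math. 156, Springer, 1970.

\bibitem{kmm} J.~Koll\'ar, Y.~Miyaoka, S.~Mori, \textit{Rationally connected varieties}. J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem{ln} H.~Lange, M.~S.~Narasimhan, \textit{Maximal subbundles of rank two vector bundles on curves}. Math. Ann. \textbf{266} (1983), 55--72.

\bibitem{lau} C.-C.~Lau, \textit{Numerical dimension and locally ample curves}. Doc. Math. \textbf{23} (2018), 677--696.

\bibitem{laz} R.~Lazarsfeld, \textit{Positivity in Algebraic Geometry II}. Springer, 2004.

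\bibitem{ottem} J.~C.~Ottem, \textit{On subvarieties with ample normal bundle}. J. Eur. Math. Soc. \textbf{18} (2016), 2459--2468.

\bibitem{pet} Th.~Peternell, \textit{Compact subvarieties with ample normal bundles, algebraicity, and cones of cycles}. Michigan Math. J. \textbf{61} (2012), 875--889.

\bibitem{wu} J.~Wu, \textit{Movable curves and ample normal bundles}. arXiv:2610.33724.

\end{thebibliography}

\end{document}
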